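\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
\newcommand{\pf}{\noindent{\bf Proof:} \ }
\newcommand{\stopproof}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}{Question}[section]

\title[Universally Bad Darboux Functions]{Universally Bad Darboux Functions and Continuous Images of Sets of Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Darboux function is universally bad if its sum with each nowhere constant continuous function fails to be Darboux. It is proved that, when $2^{\aleph_0}\leq\aleph_2$, such a function exists if and only if either some set of reals of size continuum cannot be mapped continuously onto $[0,1]$, or some function onto an interval agrees with no continuous function on a set of size continuum. This gives the converse of a theorem of Ciesielski and Pawlikowski. With no bound on the continuum, a universally bad function is obtained from the second alternative, from $\dd=\cc$, and from the singularity of $\cc$. In ZFC alone there is a Darboux function which is bad for all nowhere constant differentiable, absolutely continuous or H\"older functions, and for a comeagre set of continuous functions. These results also answer questions of Stepr\=ans.
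\end{abstract}

\maketitle

\section{Introduction}

The functions from $\RR$ to $\RR$ with the intermediate value property are called {\em Darboux functions}. It has been known since \cite{rada} that adding a continuous function can destroy this property. Komj\'ath \cite{komj} found a single Darboux function for which this happens with every member of a given family $\mathcal G$ of nowhere constant continuous functions, provided that $|\mathcal G|^+<\cc$; see also \cite{natk}. Under hypotheses which follow from Martin's Axiom, Kirchheim and Natkaniec \cite{ki.na} constructed a {\em universally bad} function, that is, a Darboux function $F$ such that $F+g$ is not Darboux for any nowhere constant continuous $g$. Stepr\=ans \cite{step} reports another construction, due to Weiss, from an ideal of Borel sets with suitable additivity and chain condition. The main result of \cite{step} is that the iterated Sacks model contains no universally bad function.

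Ciesielski and Pawlikowski \cite{ci.pa} derived the same conclusion from two statements which hold in that model.
\begin{itemize}
\item[(A)] If $X\subseteq\RR$ has size $\cc$ then $f[X]\supseteq[0,1]$ for some continuous $f\colon\RR\to\RR$.
\item[(B)] If $X\subseteq\RR$ and the range of $h\colon X\to\RR$ contains an interval, then $h$ agrees with some continuous $f\colon\RR\to\RR$ on a set of size $\cc$.
\end{itemize}
The first is Miller's property from \cite{mill}. The second strengthens the non-existence of Darboux Sierpi\'nski--Zygmund functions, which was shown consistent in \cite{ba.ci.na}. (In \cite{ci.pa} uniform continuity is used and $h$ is total. This makes no difference: a set of size $\cc$ has a bounded subset of size $\cc$, and $h$ can be extended by a Sierpi\'nski--Zygmund function.) There is a wide gap between the hypotheses known to produce a universally bad function and those known to exclude one, so the basic problem has remained.

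\begin{quest}\label{basic}
What set theoretic hypothesis is equivalent to the existence of a universally bad Darboux function?
\end{quest}

The main result, Theorem~\ref{main}, answers this when $\cc\leq\aleph_2$: {\em there is a universally bad function if and only if {\rm (A)} or {\rm (B)} fails.} The bound on $\cc$ holds in the Sacks model and in the other usual countable support models, and it is needed for only one implication. In ZFC it is shown that if there is no universally bad function then (B) holds, $\cc$ is regular, $\dd$ and $\covN$ are less than $\cc$, and every set of size $\cc$ has fewer than $\cc$ continuous images which together cover $\RR$. In particular there are universally bad functions in the Laver, Mathias and Miller models, although in these models $\aleph_1$ meagre sets cover the line.

The same methods apply to the four questions at the end of \cite{step}, whose numbering is taken here from the arXiv version. Question 5.1 asks for a Darboux function which is bad for all non-constant differentiable, or absolutely continuous, functions. There is none. If ``non-constant'' is replaced by ``nowhere constant'' then there is one in ZFC; a similar phenomenon for sets of range uniqueness was found by Burke and Ciesielski \cite{bu.ci}. Questions 5.2 and 5.3 concern whether the set of continuous $g$ for which $F+g$ is Darboux can be made comeagre, or of measure one. This is trivial for continuous $F$, and the issue is whether it can be so for all Darboux $F$. It cannot: in ZFC there is an $F$ for which this set is meagre and Wiener null. On the other hand, under (A) and (B) it always contains a translate of every compact set. Question 5.4 asks whether a universally bad function for sums yields one for products, and conversely. The first implication is proved in ZFC and the second for $\cc\leq\aleph_2$.

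Section 2 treats non-constant summands and the passage from sums to products. Section 3 contains the lemma behind the constructions of bad functions, together with its consequences in ZFC. Section 4 constructs universally bad functions and Section 5 completes the characterization. Some remaining problems are collected in Section 6.

All intervals are non-degenerate. A {\em continuous image} of $X\subseteq\RR$ is a set $f[X]$ with $f\colon\RR\to\RR$ continuous, and Tietze's theorem will be used without comment. The dominating number $\dd$ is also the least number of compact sets whose union is the set of irrationals, and $\covN$ is the least number of null sets covering $\RR$; see \cite{blas}.

\section{Non-constant Summands and Products}

\begin{lemma}\label{approx}
Let $F$ be Darboux and let $D$ be a countable set such that the graph of $F\restriction D$ is dense in the graph of $F$.
\begin{enumerate}
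\item Each point $(x,F(x))$ is a limit, both from the left and from the right, of points $(d,F(d))$ with $d\in D$.
\item If $u$ is continuous, $a\neq b$, $F(a)\leq u(a)$, $F(b)\geq u(b)$ and $\epsilon>0$, then $|F(d)-u(d)|<\epsilon$ for some $d\in D$ strictly between $a$ and $b$.
\end{enumerate}
\end{lemma}
\pf The image of $[x,x+\eta)$ is connected, so $F(x)$ is in the closure of the image of $(x,x+\eta)$. The same holds on the left, and (1) follows. For (2), repeated bisection gives a closed interval $J$ between $a$ and $b$ such that $F\leq u$ at one endpoint, $F\geq u$ at the other, and $u[J]$ has diameter less than $\epsilon$. The connected set $F[J]$ must meet $u[J]$. Hence $|F(x)-u(x)|<\epsilon$ for some $x\in J$, and (1) applies.
\stopproof

The next lemma refines Lemmas 2.2 and 2.3 of \cite{step} and uses a similar division into cases. The gain is that the set $K$ has positive measure.

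\begin{lemma}\label{absorb}
If $F$ is Darboux and $J$ is a compact interval then there is a compact, nowhere dense $K\subseteq J$ of positive measure such that $F+s$ is Darboux for every continuous $s$ which is constant on each component of $\RR\setminus K$.
\end{lemma}
\pf In the first case, the points of continuity of $F$ in $J$ form a set of positive measure. Let $K$ be a compact, nowhere dense subset of it with positive measure.

In the second case $F$ is discontinuous at almost every point of $J$. Since $F$ is Darboux, for each point of discontinuity there are rationals $p<q$ such that the image of every neighbourhood of the point contains $[p,q]$. So $p<q$ can be fixed for which the compact set $E$ of all points of $J$ with this property has positive measure. Choose a countable $D\subseteq E$ which contains the endpoints of the components of $\RR\setminus E$ and is such that the graph of $F\restriction D$ is dense in that of $F\restriction E$. Obtain $K$ by removing from $E$ an open set of small measure containing $D$. Then $K$ is compact and nowhere dense and has positive measure. Each bounded component $G$ of $\RR\setminus K$ meets $E$, since otherwise its endpoints would be in $D$. Therefore $F[G]\supseteq[p,q]$.

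Now let $H=F+s$, and suppose that $H$ omits $t$ on $[x,y]$ while $H(x)-t$ and $H(y)-t$ have opposite signs. On the closure of a component of $\RR\setminus K$ the function $H$ is Darboux, so $H-t$ has constant sign on the part of that closure lying in $[x,y]$. It may therefore be assumed that $x,y\in K$. In the first case $H$ is continuous at each point of $K$. The sign of $H-t$ is then locally constant on $[x,y]$, which is impossible.

In the second case, the value of $t-s$ on each component of $(x,y)\setminus K$ lies outside $[p,q]$. These components have dense union, so either $t-s\geq q$ throughout $[x,y]$ or $t-s\leq p$ throughout $[x,y]$. By symmetry assume the former. Because $F$ takes the value $p$ on each component, $H<t$ on $(x,y)\setminus K$. This set contains $D\cap(x,y)$, so $H\leq t$ on $K\cap(x,y)$ as well. By Lemma~\ref{approx}, $H\leq t$ at $x$ and at $y$, a contradiction.
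\stopproof

\begin{theor}\label{nonconstant}
For every Darboux function $F$ there is a non-constant, non-decreasing, differentiable Lipschitz function $g$ such that $F+g$ is Darboux.
\end{theor}
\pf Let $K$ be given by Lemma~\ref{absorb}. By the Lebesgue density theorem there is a non-empty $F_\sigma$ set $Z\subseteq K$ which has density one at each of its points. For such a set, Zahorski's theorem provides an approximately continuous $\varphi\colon\RR\to[0,1]$ which is positive exactly on $Z$; moreover, a bounded approximately continuous function is everywhere the derivative of its integral \cite[Chapter 2]{bruc}. Let $g(x)=\int_0^x\varphi$.
\stopproof

Say that a compact interval $J$ is {\em good} for $F$ if $F+g$ is Darboux on $J$ for some nowhere constant continuous $g\colon J\to\RR$. A compact subinterval of a good interval is good, and so is the union of two adjacent good intervals.

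\begin{lemma}\label{adjust}
If $J$ is good for the Darboux function $F$ and $\epsilon>0$, then there is a witness $g$ which vanishes at the endpoints of $J$ and satisfies $|g|\leq3\epsilon$ and $F[J]\subseteq(F+g)[J]$.
\end{lemma}
\pf Take any witness $g_0$. Partition $J$ by points $x_0<\dots<x_m$ so that $g_0$ oscillates by at most $\epsilon$ on each piece, and let $c_i\in[-\epsilon,\epsilon]$ with $c_0=c_m=0$. On each piece apply Lemma~\ref{absorb} to $F+g_0$, extended by constants outside the piece. This allows a monotone continuous function, locally constant on a dense open set, to be added to $g_0$ there, with any prescribed values at the two ends. The result is a witness $g$ with $g(x_i)=c_i$ for all $i$ and $|g|\leq3\epsilon$.

If $F$ is bounded above on $J$, arrange by Lemma~\ref{approx} that some interior $x_i$ satisfies $F(x_i)>\sup F[J]-\epsilon$, and put $c_i=\epsilon$. If $F$ is bounded below, do the symmetric thing at another interior point. Since $g$ is bounded, the interval $(F+g)[J]$ contains $F[J]$ in all cases.
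\stopproof

\begin{theor}\label{product}
If there is a universally bad function then there is a Darboux function whose product with each nowhere constant continuous function fails to be Darboux.
\end{theor}
\pf Let $F$ be universally bad. It will be shown that some open interval has no good subinterval. If this is false then the union $U$ of the interiors of the good intervals is dense, and every compact subinterval of $U$ is good. Cut each component of $U$ into a two-sided sequence of adjacent compact intervals of length at most one. Let $\mathcal J$ be the family of all these intervals and let $N$ be the complement of the union of their interiors. Define $g$ on each $J\in\mathcal J$ by Lemma~\ref{adjust}, with $|g|$ bounded by the length of $J$, and put $g=0$ on $N$. Then $g$ is continuous and nowhere constant.

Suppose that $F+g$ omits $t$ on $[x,y]$, and that its values at $x$ and $y$ lie on opposite sides of $t$. As $F+g$ is Darboux on each member of $\mathcal J$, it may be assumed that $x,y\in N$. Then $F(w)=t$ for some $w\in(x,y)$. This $w$ is not in $N$, so it lies in some $J\in\mathcal J$ contained in $[x,y]$. But then $t\in F[J]\subseteq(F+g)[J]$. This contradiction shows that $F+g$ is Darboux, contrary to the choice of $F$.

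Let $\chi$ be a homeomorphism of $\RR$ onto an open interval with no good subinterval. The function $e^{F\circ\chi}$ is Darboux. If $g$ is continuous and nowhere constant, choose a compact interval on which it has no zero. There $e^{F\circ\chi}g=\pm\exp(F\circ\chi+\log|g|)$, which is not Darboux.
\stopproof

\section{Avoiding Graphs}

A function is {\em everywhere surjective} if it maps every interval onto $\RR$. Such an $F$ is Darboux, and for continuous $g$ the sum $F+g$ is unbounded in both directions on every interval. To prevent $F+g$ from being Darboux on the domain of $g$, it is therefore enough to make the graph of $F$ miss the graph of $t-g$ for one real $t$. The earlier constructions proceed in this way too. Here candidates for the points at which $F$ takes each value will be fixed in advance. The point of the next lemma is that the graphs may destroy many candidates, as long as each value is affected by only one graph.

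Let $\{I_n\}_{n\geq1}$ list the open intervals with rational endpoints.

\begin{defin}
A {\em scheme} is a sequence of injections $\psi_n\colon[-n,n]\to I_n$ with pairwise disjoint ranges. Given a scheme, a continuous function $g$ on a closed, possibly unbounded, interval and a real $t$, let $S(g,t)$ be the set of all $y$ such that, for some $n\geq|y|$, the point $\psi_n(y)$ is in the domain of $g$ and
$$y+g(\psi_n(y))=t.$$
\end{defin}

\begin{lemma}\label{sieve}
Fix a scheme and a family $\mathcal G$ of nowhere constant continuous functions, each defined on a closed interval. Suppose that $\mathcal S$ is a family of sets of reals such that, whenever $g\in\mathcal G$ and $U$ is a union of fewer than $\cc$ members of $\mathcal S$, there are $\cc$ reals $t$ with $S(g,t)\in\mathcal S$ and $S(g,t)\cap U=\emptyset$. Then there is an everywhere surjective $F$ such that, for each $g\in\mathcal G$, the function $F+g$ omits some value on the domain of $g$.
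\end{lemma}
\pf List $\mathcal G$ as $\{g_\alpha\}_{\alpha<\cc}$, with repetitions if necessary, and list $\RR$ without repetitions as $\{r_\alpha\}_{\alpha<\cc}$. By induction choose first $v_\alpha$ and then $t_\alpha$ so that, with $\Gamma_\alpha$ denoting the graph of $t_\alpha-g_\alpha$,
\begin{itemize}
\item[(i)] $(r_\alpha,v_\alpha)\notin\Gamma_\beta$ for $\beta<\alpha$, and $(r_\beta,v_\beta)\notin\Gamma_\alpha$ for $\beta\leq\alpha$;
\item[(ii)] $S(g_\alpha,t_\alpha)$ belongs to $\mathcal S$ and is disjoint from $S(g_\beta,t_\beta)$ for $\beta<\alpha$.
\end{itemize}
This is possible because (i) excludes fewer than $\cc$ values of $v_\alpha$ and of $t_\alpha$. Let $\Gamma=\bigcup_\alpha\Gamma_\alpha$. Put $F(\psi_n(y))=y$ whenever $(\psi_n(y),y)\notin\Gamma$, and put $F(r_\alpha)=v_\alpha$ at all remaining points. The graph of $F$ misses $\Gamma$, so $F+g_\alpha$ omits $t_\alpha$.

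Let a real $y$ and an interval $I$ be given. By (ii) there is at most one $\alpha$ with $y\in S(g_\alpha,t_\alpha)$. For this $\alpha$, if it exists, the level set $g_\alpha^{-1}\{t_\alpha-y\}$ is nowhere dense. Choose $n\geq|y|$ such that $I_n\subseteq I$ and $I_n$ misses this level set. Then $(\psi_n(y),y)\notin\Gamma$, so $F$ takes the value $y$ in $I$.
\stopproof

\begin{corol}\label{small}
The conclusion of Lemma~\ref{sieve} holds if for every $g\in\mathcal G$ there are $\cc$ reals $t$ such that $|S(g,t)|<\cf(\cc)$.
\end{corol}
\pf Let $\mathcal S$ consist of the sets of size less than $\cf(\cc)$. A union $U$ of fewer than $\cc$ of them has size less than $\cc$. For fixed $g$, each $y\in U$ belongs to $S(g,t)$ for only countably many $t$.
\stopproof

\begin{theor}\label{regular}
Let $w\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\lim_{\delta\to0}w(\delta)=0$. There are an everywhere surjective $F$ and a comeagre $\mathcal C\subseteq C[0,1]$ such that $F+g$ is not Darboux on $J$ whenever $g$ is a nowhere constant continuous function on a compact interval $J$ and one of the following holds:
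\begin{enumerate}
\item $g$ has bounded variation;
\item there is $M$ such that $|g(x)-g(x')|\leq Mw(|x-x'|)$ for all $x,x'\in J$;
\item $J=[0,1]$ and $g\in\mathcal C$.
\end{enumerate}
\end{theor}
\pf By induction choose pairwise disjoint Cantor sets $K_n\subseteq I_n$ of the form
$$K_n=\Big\{a+\sum_{j\in\omega}\varepsilon_j\delta_j \;\Big|\; \varepsilon\in2^\omega\Big\},$$
where $a$ and the $\delta_j$ depend on $n$, and $0<\delta_{j+1}\leq\delta_j/3$ and $w(2\delta_j)\leq2^{-j}$. Define a continuous surjection $\varphi_n\colon K_n\to[-n,n]$ by
$$\varphi_n\Big(a+\sum_j\varepsilon_j\delta_j\Big)=-n+n\sum_j\varepsilon_j2^{-j},$$
and let $\psi_n$ be a right inverse of $\varphi_n$. This is a scheme. Given $g$, let $h_n$ be the restriction of $\varphi_n+g$ to $K_n\cap J$. Then
$$S(g,t)\subseteq\bigcup_n\varphi_n[h_n^{-1}\{t\}].$$
By Corollary~\ref{small} it suffices to show, for each $n$, that $h_n^{-1}\{t\}$ is finite for almost every $t$.

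For (1) and (2) this is Banach's indicatrix argument. Fixing the first $j$ digits splits $K_n$ into $2^j$ pieces, which have disjoint convex hulls and diameters at most $2\delta_j$. The oscillations of $\varphi_n$ on these pieces add up to $2n$. The oscillations of $g$ add up to at most its variation in case (1), and to at most $M$ in case (2). Let $N_j(t)$ be the number of pieces $P$ such that $t$ is in the convex hull of $h_n[P\cap J]$. The integrals of the $N_j$ are bounded, so by Fatou's lemma $\liminf_jN_j(t)$ is finite almost everywhere. If $h_n^{-1}\{t\}$ has at least $k$ points then $N_j(t)\geq k$ for all large $j$. This settles (1) and (2).

For (3), consider the set of $g\in C[0,1]$ such that the range of $h_n$ has measure less than $1/k$. It is open because this range is compact. It is dense because the continuous functions with finite range are dense in $C(K_n\cap[0,1])$. Let $\mathcal C$ be the intersection of all these sets with the comeagre set of nowhere constant functions. If $g\in\mathcal C$ then $h_n^{-1}\{t\}$ is empty for almost every $t$.
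\stopproof

\begin{corol}\label{questions}
There is a Darboux function $F$ such that $F+g$ is not Darboux for any nowhere constant $g$ which is differentiable, absolutely continuous or H\"older. Moreover, the set of $g\in C[0,1]$ such that $F+g$ is Darboux on $[0,1]$ is meagre and has Wiener measure zero.
\end{corol}
\pf Take $w(\delta)=1/\log(1/\delta)$ for small positive $\delta$, so that (2) covers all H\"older functions. Absolutely continuous functions satisfy (1). By the Baire category theorem a differentiable function is Lipschitz on some subinterval. Almost every Brownian path is H\"older and nowhere constant.
\stopproof

Wiener measure can be replaced by any given Borel probability measure concentrated on the nowhere constant functions. Such a measure is carried by a $\sigma$-compact set, and by the Arzel\`a--Ascoli theorem all members of that set satisfy (2) for a single $w$.

Corollary~\ref{questions} also corrects Theorem 4.1 of the arXiv version of \cite{step}, which asserts that in the Sacks model the set in question is always of the second category. The last step of the proof given there places a ball around an approximating function inside a dense open set, but that set need not contain the function. The consistency result itself is unaffected, since it is proved independently in \cite{ci.pa}. A substitute for the category assertion is given in Theorem~\ref{catch}.

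\section{Constructing Universally Bad Functions}

\begin{defin}
A function $F$ is {\em strongly bad} if it is everywhere surjective and $F+g$ omits some value for every nowhere constant continuous $g\colon\RR\to\RR$. A set of reals is {\em unmappable} if none of its continuous images contains $[0,1]$.
\end{defin}

Strongly bad functions are universally bad. Subsets and continuous images of unmappable sets are unmappable, as are all sets of size less than $\cc$. Statement (A) says that there are no other unmappable sets.

The case of a singular continuum will be disposed of first, by a counting argument in the spirit of \cite{komj}.

\begin{lemma}\label{singular}
If $\cc$ is singular then there is a strongly bad function.
\end{lemma}
\pf Let $\kappa=\cf(\cc)$, and let $\{\lambda_i\}_{i<\kappa}$ be a continuous increasing sequence of cardinals cofinal in $\cc$, with $\lambda_0=0$ and $\lambda_1\geq\kappa$. Choose pairwise disjoint sets of reals $Z_i$ such that $|Z_i|=|Z_i\cap I_n|=\lambda_{i+1}^+$ for all $n$. For $\alpha<\cc$ the set $Z^\alpha=\bigcup\{Z_i\mid\lambda_i\leq\alpha\}$ has size less than $\cc$.

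Let $\{g_\alpha\}_{\alpha<\cc}$ list the nowhere constant continuous functions, and use the notation of the proof of Lemma~\ref{sieve}. Choose $v_\alpha$ and $t_\alpha$ so that (i) holds and $t_\alpha-g_\alpha[Z^\alpha]$ is disjoint from $t_\beta-g_\beta[Z^\alpha]$ for all $\beta<\alpha$. Again fewer than $\cc$ values are excluded at each step. It follows that
\begin{itemize}
\item[$(*)$] for all $i$ and $y$ there is at most one $\alpha\geq\lambda_i$ such that $\Gamma_\alpha$ meets $Z_i\times\{y\}$.
\end{itemize}

Call $y$ {\em poor at $i$} if, for some $n$, at most $\lambda_{i+1}$ points $x\in Z_i\cap I_n$ satisfy $(x,y)\notin\bigcup_{\alpha<\lambda_i}\Gamma_\alpha$. No real is poor at $0$. If $i>0$ then at most $\lambda_i$ reals are poor at $i$. For otherwise $\lambda_i^+$ of them are poor with the same $n$. Since $\lambda_i^+\cdot\lambda_{i+1}<\lambda_{i+1}^+$, there is then a single $x\in Z_i\cap I_n$ such that $(x,y)\in\bigcup_{\alpha<\lambda_i}\Gamma_\alpha$ for each of these $y$. But this union has at most $\lambda_i$ points above $x$.

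Let $Q_j$ consist of the $r_\alpha$ with $\alpha<\lambda_j$ together with the reals which are poor at some $i\leq j$. Then $|Q_j|\leq\lambda_j$ and $\bigcup_jQ_j=\RR$. For each $j>0$ list $Q_j\setminus\bigcup_{i<j}Q_i$ in order type at most $\lambda_j$. Give the real in position $\gamma$ the index $i<j$ determined by $\lambda_i\leq\gamma<\lambda_{i+1}$. No real is poor at its own index, and at most $\kappa\cdot\lambda_{i+1}=\lambda_{i+1}$ reals have index $i$.

Suppose that $y$ has index $i$. By $(*)$, each $I_n$ contains some $I_m$ such that $(Z_i\cap I_m)\times\{y\}$ misses $\Gamma_\alpha$ for all $\alpha\geq\lambda_i$. Hence there are $\lambda_{i+1}^+$ points $x\in Z_i\cap I_n$ with $(x,y)\notin\Gamma$. One such point $x_{y,n}$ can now be chosen for every $y$ and $n$, with all the choices distinct. Put $F(x_{y,n})=y$, and put $F(r_\alpha)=v_\alpha$ elsewhere.
\stopproof

For the remaining constructions fix pairwise disjoint Cantor sets $K_n\subseteq I_n$ and homeomorphisms $\theta_n\colon2^\omega\to K_n$. An injection $\psi\colon\RR\to2^\omega$ determines the scheme $\psi_n=\theta_n\circ\psi\restriction[-n,n]$. Writing $g_n=g\circ\theta_n$, this scheme satisfies
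\begin{equation}\label{solutions}
S(g,t)\subseteq\bigcup_n\{y\mid y+g_n(\psi(y))=t\}.
\end{equation}
The family $\mathcal G$ will always consist of all nowhere constant continuous functions on $\RR$. Call an injection $\psi$ {\em undecodable} if, for each continuous $f\colon2^\omega\to\RR$, fewer than $\cc$ reals $y$ satisfy $f(\psi(y))=y$. The next proof follows the familiar constructions of concentrated sets and Sierpi\'nski sets; its measure case is close to the result of Weiss mentioned in the introduction.

\begin{lemma}\label{undecodable}
If $\dd=\cc$ or $\covN=\cc$ then there is an undecodable injection, and {\rm (B)} fails.
\end{lemma}
\pf If $\dd=\cc$, call a closed subset of $2^\omega$ negligible if it misses a fixed countable dense set. Otherwise call it negligible if it is null. In either case a continuous function has only countably many fibres which are not negligible, and fewer than $\cc$ negligible sets always leave $\cc$ points uncovered.

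List the continuous functions from $2^\omega$ to $\RR$ as $\{f_\alpha\}_{\alpha<\cc}$. Choose $\psi(r_\alpha)$ different from all earlier values and outside each negligible set of the form $f_\beta^{-1}\{r_\alpha\}$ with $\beta<\alpha$. If $f_\beta(\psi(r_\alpha))=r_\alpha$ then either $\alpha\leq\beta$, or $r_\alpha$ is one of the countably many exceptional values of $f_\beta$. So $\psi$ is undecodable. When $2^\omega$ is identified with a Cantor set in $\RR$, the function $\psi^{-1}$ refutes (B).
\stopproof

\begin{lemma}\label{notB}
If {\rm (B)} fails then there is a strongly bad function.
\end{lemma}
\pf By Lemma~\ref{singular} it may be assumed that $\cc$ is regular. It suffices to find an undecodable $\psi$. Indeed, applying undecodability to the functions $t-g_n$ and using (\ref{solutions}) shows that every $S(g,t)$ has size less than $\cc$, so that Corollary~\ref{small} applies. By Lemma~\ref{undecodable} it may also be assumed that $\dd<\cc$.

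Let $h\colon X\to\RR$ refute (B), and let $\chi$ be a homeomorphism of $\RR$ onto an open interval in the range of $h$. For each $y$ choose $x_y\in X$ with $h(x_y)=\chi(y)$. List $\QQ$ as $\{q_j\}_{j\in\omega}$, and define $\sigma\colon\RR\to2^\omega$ by letting $\sigma(x)(j)=1$ if and only if $x>q_j$. This is an injection which is continuous at every irrational. Put $\psi(y)=\sigma(x_y)$.

Let $f\colon2^\omega\to\RR$ be continuous. If $f(\psi(y))=y$ then $h$ agrees with $\chi\circ f\circ\sigma$ at $x_y$. On a compact set of irrationals the latter function is continuous and extends continuously to $\RR$, so it agrees with $h$ at fewer than $\cc$ points of that set. The irrationals are the union of $\dd$ compact sets and $\cc$ is regular. Hence $\psi$ is undecodable.
\stopproof

It remains to make use of an unmappable set of size $\cc$. There are two quite different arguments, and which of them applies depends on how many images of the set are needed to cover the line.

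\begin{lemma}\label{many}
If some $X\subseteq\RR$ of size $\cc$ is such that $\RR$ is not the union of fewer than $\cc$ continuous images of $X$, then there is a strongly bad function.
\end{lemma}
\pf By the preceding lemmas it may be assumed that $\cc$ is regular and $\dd<\cc$. The line is a union of $\dd$ compact, nowhere dense sets, and one of them, $C$, contains $\cc$ points of $X$. Embed $C$ in $2^\omega$, and let $\psi$ be any injection of $\RR$ into the image of $X\cap C$. For each continuous $f\colon2^\omega\to\RR$, the range of $f\circ\psi$ is then contained in a continuous image of $X$.

Apply Lemma~\ref{sieve} with $\mathcal S$ the family of all the sets $S(g,t)$. Suppose that $y\in S(g',t')\cap S(g,t)$. By (\ref{solutions}) there are $m$ and $n$ such that $y=t'-g'_m(\psi(y))$ and $t=y+g_n(\psi(y))$. Therefore
$$t=(t'-g'_m+g_n)(\psi(y)).$$
Consequently, for fixed $g$, the reals $t$ for which $S(g,t)$ meets one of fewer than $\cc$ given members of $\mathcal S$ are covered by fewer than $\cc$ continuous images of $X$. Singletons are continuous images of $X$, so $\cc$ reals $t$ are left over.
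\stopproof

\begin{lemma}\label{countable}
The union of countably many unmappable sets omits $\cc$ reals.
\end{lemma}
\pf A set of size less than $\cc$ is unmappable, so it is enough to show that unmappable sets $\{X_k\}_{k\in\omega}$ cannot cover $\RR$. Let $\pi=(\pi_k)_{k\in\omega}$ map $\RR$ continuously onto $[0,1]^\omega$, and choose $t_k\in[0,1]\setminus\pi_k[X_k]$. A point mapped by $\pi$ to $(t_k)_{k\in\omega}$ lies in no $X_k$.
\stopproof

In the second argument the line is cut into $\aleph_1$ unmappable pieces, which are coded into $2^\omega$ by maps contracting more and more strongly. A given $g$ varies too slowly to matter on all but countably many of the pieces, and Lemma~\ref{countable} deals with the rest.

\begin{lemma}\label{few}
If $\dd=\aleph_1$ and $\RR$ is the union of $\aleph_1$ unmappable sets, then there is a strongly bad function.
\end{lemma}
\pf It may be assumed that $\cc$ is regular and greater than $\aleph_1$. The line is also the union of $\aleph_1$ compact, nowhere dense sets. So it can be partitioned into unmappable sets $\{Y_\xi\}_{\xi<\omega_1}$ with $Y_\xi\subseteq C_\xi$, where $C_\xi$ is non-empty, compact and nowhere dense. Since $\dd=\aleph_1$, there are $m_\xi\in\omega^\omega$ such that each member of $\omega^\omega$ is eventually dominated by all but countably many of them. Also fix distinct $z_\xi\in2^\omega$.

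Given $\xi$, choose a dense sequence of reals $\{q_j\}_{j\in\omega}$ outside $C_\xi$. Choose increasing integers $k_j\geq0$ such that the distance from $q_j$ to $C_\xi$ is at least $2^{-k_j}$, and then increasing even integers $p_j\geq m_\xi(k_j)$. Define $e_\xi\colon C_\xi\to2^\omega$ by the following rules:
\begin{itemize}
\item $e_\xi(y)(p_j)=1$ if and only if $y>q_j$;
\item $e_\xi(y)(2i+1)=z_\xi(i)$;
\item all other coordinates are $0$.
\end{itemize}
The maps $e_\xi$ are continuous injections with pairwise disjoint ranges. Hence $\psi=\bigcup_\xi e_\xi\restriction Y_\xi$ is an injection of $\RR$ into $2^\omega$.

Let $f\colon2^\omega\to\RR$ be continuous. It will be shown that $y\mapsto y+f(e_\xi(y))$ is finite-to-one on $C_\xi$ for all but countably many $\xi$. Choose $m\in\omega^\omega$ such that the values of $f$ at two sequences agreeing below $m(k)$ differ by at most $2^{-k}$. Suppose that $m_\xi$ eventually dominates $m$, and take $j^*$ such that $m(k_j)\leq m_\xi(k_j)$ for $j\geq j^*$. Let $y<y'$ be points of $C_\xi$ which are not separated by any $q_j$ with $j<j^*$, and let $j$ be least such that $y<q_j<y'$. Then $e_\xi(y)$ and $e_\xi(y')$ agree below $p_j$, and $p_j\geq m(k_j)$. Therefore
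$$|f(e_\xi(y))-f(e_\xi(y'))|\leq2^{-k_j}<y'-y.$$
So the map is one-to-one on each of the finitely many pieces into which $\{q_j\}_{j<j^*}$ divides $C_\xi$.

Now let $g\in\mathcal G$. There is $\eta<\omega_1$ such that $y\mapsto y+g_n(e_\xi(y))$ is finite-to-one for all $n$ and all $\xi\geq\eta$. The sets
$$\{y+g_n(e_\xi(y))\mid y\in Y_\xi\}\qquad(n\geq1,\ \xi<\eta)$$
are continuous images of the $Y_\xi$, and so they are unmappable. By Lemma~\ref{countable} there are $\cc$ reals $t$ outside all of them. For any such $t$ it follows from (\ref{solutions}) that $S(g,t)$ misses $Y_\xi$ when $\xi<\eta$, and meets it in a countable set when $\xi\geq\eta$. Thus $|S(g,t)|\leq\aleph_1<\cf(\cc)$ and Corollary~\ref{small} applies.
\stopproof

\begin{theor}\label{necessary}
Suppose that there is no strongly bad function. Then {\rm (B)} holds, $\cc$ is regular, $\dd<\cc$ and $\covN<\cc$. For every $X\subseteq\RR$ of size $\cc$, the line is the union of fewer than $\cc$ continuous images of $X$. If, in addition, $\cc\leq\aleph_2$ then {\rm (A)} holds.
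\end{theor}
\pf All but the last assertion is contained in Lemmas~\ref{singular}--\ref{many}. If $\cc\leq\aleph_2$ then $\dd=\aleph_1$ and $\cc=\aleph_2$. Were there an unmappable set of size $\cc$, the line would be the union of $\aleph_1$ of its continuous images. These are unmappable, which contradicts Lemma~\ref{few}.
\stopproof

Recall that a Sierpi\'nski--Zygmund function is one which is not continuous on any set of size $\cc$. If such a function is Darboux then it refutes (B).

\begin{corol}
If there is a Darboux Sierpi\'nski--Zygmund function then there is a universally bad Darboux function.
\end{corol}

\section{The Characterization}

That (A) and (B) exclude universally bad functions is the theorem of \cite{ci.pa}. The argument below uses the same two ingredients, together with successive approximation as in \cite{step}. It is arranged to cover products, and to cover a compact family of perturbations at once. The space $C(\RR)$ carries the topology of uniform convergence on compact sets.

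\begin{lemma}\label{local}
Assume {\rm (A)} and {\rm (B)}. Let $F$ be Darboux, $D$ a countable set, $W$ an open interval, $d\in W$ and $\delta>0$. Let $Q$ be a non-empty compact metric space. Then there are a compact $K\subseteq W\setminus D$, a set $S\subseteq K$ and continuous maps $f\colon K\to[F(d)-\delta,F(d)+\delta]$ and $\sigma\colon K\to Q$ such that $f\restriction S=F\restriction S$ and $\sigma[S]=Q$.
\end{lemma}
\pf Take a compact interval $W'$ with $d\in W'\subseteq W$, and let $X=\{x\in W'\mid |F(x)-F(d)|<\delta\}$. Either $F$ is constant on $W'$ or $F[X]$ contains an interval. In both cases, by (B) in the second, $F$ agrees with a continuous $f_0\colon\RR\to\RR$ on some $S_0\subseteq X$ of size $\cc$. By (A) there is a continuous $\pi$ with $\pi[S_0]\supseteq[0,1]$. Choose a Cantor set $C\subseteq[0,1]\setminus\pi[D]$ and a continuous surjection $\rho\colon C\to Q$. Let $S=S_0\cap\pi^{-1}[C]$ and let $K$ be its closure. Put $f=f_0\restriction K$ and $\sigma=\rho\circ\pi\restriction K$.
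\stopproof

\begin{theor}\label{catch}
Assume {\rm (A)} and {\rm (B)}. For every Darboux function $F$ and every compact $\mathcal K\subseteq C(\RR)$ there is a continuous $g$ such that, for all $h\in\mathcal K$, the function $g+h$ is nowhere constant and $Fe^{g+h}$ is Darboux. The same is true with $F+g+h$ in place of $Fe^{g+h}$.
\end{theor}
\pf The second assertion follows by applying the first to $e^F$. Let $D$ be as in Lemma~\ref{approx}. List all triples $(a,b,k)$, where $a$ and $b$ are distinct members of $D$ and $k$ is a positive integer, so that each occurs infinitely often. Starting with $g_1=0$ and $L_1=\emptyset$, continuous functions $g_n$ and increasing compact sets $L_n$ will be constructed so that:
\begin{enumerate}
\item $L_n\cap D=\emptyset$, the function $g_{n+1}$ agrees with $g_n$ on $L_n$, and $|g_{n+1}-g_n|\leq2^{1-n}$;
\item if $(a,b,k)$ is the $n$th triple and $(h,t)$ belongs to the compact set
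$$Q_n=\{(h,t)\in\mathcal K\times\RR\mid 1/k\leq|t|\leq k,\ (Fe^{g_n+h})(a)\leq t\leq(Fe^{g_n+h})(b)\},$$
then $Fe^{g_{n+1}+h}$ takes the value $t$ at a point of $L_{n+1}$ between $a$ and $b$;
\item for no $h\in\mathcal K$ is $g_{n+1}+h$ constant on $L_{n+1}\cap I_n$.
\end{enumerate}

Suppose that $g_n$ and $L_n$ are given. For $t/y>0$ put
$$\Theta(h,t,x,y)=\log(t/y)-h(x)-g_n(x).$$
This is a continuous function of its four arguments. Let $(h,t)\in Q_n$. The function $u=te^{-g_n-h}$ is bounded away from $0$ between $a$ and $b$, and it satisfies the hypotheses of Lemma~\ref{approx}(2). Hence there is $d\in D$ strictly between $a$ and $b$ such that $\Theta(h,t,d,F(d))=\log(u(d)/F(d))$ is defined and has absolute value less than $2^{-n}$.

By continuity and compactness, $Q_n$ is therefore the union of finitely many non-empty compact sets $Q^i$ with the following property. For each $i$ there are $d_i\in D$, an open interval $W_i$ containing $d_i$ and lying between $a$ and $b$, and $\delta_i>0$, such that $\Theta$ is defined and $|\Theta|<2^{-n}$ on
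$$Q^i\times W_i\times[F(d_i)-\delta_i,F(d_i)+\delta_i].$$
Apply Lemma~\ref{local} for each $i$ in turn, obtaining $K^i$, $S^i$, $f_i$ and $\sigma_i$ with $\sigma_i[S^i]=Q^i$. Before each application shrink $W_i$ so that it misses $L_n$ and the earlier sets $K^j$. This can be done because these compact sets miss $D$, while $d_i\in D$.

Let $L=L_n\cup\bigcup_iK^i$. Choose a continuous $\Delta$ with $|\Delta|\leq2^{-n}$ which vanishes on $L_n$ and satisfies
$$\Delta(x)=\Theta(\sigma_i(x),x,f_i(x))\qquad(x\in K^i),$$
and put $g'=g_n+\Delta$. If $(h,t)\in Q^i$ then there is $x\in S^i$ with $\sigma_i(x)=(h,t)$. At this point $g'(x)+h(x)=\log(t/F(x))$, so $(Fe^{g'+h})(x)=t$.

The set $L$ is nowhere dense and $\mathcal K$ is equicontinuous. So there are distinct $x,x'\in I_n\setminus(L\cup D)$ at which the values of $g'+h$ differ by less than $2^{-n}$, for every $h\in\mathcal K$. Obtain $g_{n+1}$ by adding to $g'$ a continuous function with values in $[0,2^{-n}]$ which is $0$ on $L\cup\{x'\}$ and $2^{-n}$ at $x$. Put $L_{n+1}=L\cup\{x,x'\}$. Then (1)--(3) hold.

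Let $g=\lim_ng_n$, so that $g$ agrees with $g_n$ on $L_n$. Fix $h\in\mathcal K$. By (3), $g+h$ is nowhere constant. Let $H=Fe^{g+h}$ and suppose that $H(x)<t<H(y)$. If $t=0$ then $F$, and hence $H$, vanishes between $x$ and $y$. Otherwise Lemma~\ref{approx}(1) gives $a,b\in D$ between $x$ and $y$ with $H(a)<t<H(b)$. Choose $k$ with $1/k\leq|t|\leq k$. Then $(h,t)\in Q_n$ for every sufficiently large $n$ at which $(a,b,k)$ is listed. By (2), $H$ takes the value $t$ between $a$ and $b$.
\stopproof

A set which contains a translate of every compact set is neither Haar null \cite{chri} nor Haar meagre \cite{darj}. So under (A) and (B) the admissible summands of any Darboux function form a large set in both of these senses, even though they may form a meagre one.

\begin{theor}\label{main}
If $\cc\leq\aleph_2$ then the following are equivalent:
\begin{enumerate}
\item there is no universally bad Darboux function;
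\item there is no strongly bad function;
\item for every Darboux $F$ there is a nowhere constant continuous $g$ such that $Fg$ is Darboux;
\item for every Darboux $F$, the set of nowhere constant continuous $g$ such that $F+g$ is Darboux contains a translate of every compact subset of $C(\RR)$;
\item {\rm (A)} and {\rm (B)} both hold.
\end{enumerate}
\end{theor}
\pf By Theorem~\ref{catch}, (5) implies (3) and (4). Theorem~\ref{product} shows that (3) implies (1), and trivially (4) implies (1) and (1) implies (2). Finally, (2) implies (5) by Theorem~\ref{necessary}.
\stopproof

\section{Further Remarks}

The bound on $\cc$ enters Theorem~\ref{main} only in the derivation of (A), where it ensures that one of Lemmas~\ref{many} and~\ref{few} applies. Question~\ref{basic} is therefore not completely answered here for larger values of the continuum. What is missing is the following.

\begin{quest}
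Is it a theorem of ZFC that an unmappable set of size $\cc$ yields a universally bad Darboux function?
\end{quest}

By Theorem~\ref{necessary}, in a counterexample $\cc$ would be regular and at least $\aleph_3$, the dominating number would be less than $\cc$, and fewer than $\cc$ unmappable sets would cover the line. A positive answer would make all of Theorem~\ref{main} a theorem of ZFC, including the converse of Theorem~\ref{product}.

The two conditions in the characterization are used in different ways, but it has not been shown that both are needed.

\begin{quest}
Does either of {\rm (A)} and {\rm (B)} imply the other when $\cc=\aleph_2$?
\end{quest}

Finally, Corollary~\ref{questions} and Theorem~\ref{catch} leave one natural sense in which almost every summand might be admissible.

\begin{quest}
Do {\rm (A)} and {\rm (B)} imply that, for every Darboux $F$, the set of continuous $g$ such that $F+g$ is not Darboux is Haar null?
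\end{quest}

\end{document}
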